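# A residue proof of Orlov's theorem on hypergeometric BKP tau functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov showed that hypergeometric series in Schur $Q$-functions are fermionic vacuum expectations, hence BKP tau functions, and that their squares are hypergeometric KP tau functions. We prove the BKP property directly from the generating function that defines $Q_\lambda$. One residue computation shows that Hirota's operator acts on products $Q_\lambda Q_\mu$ by moving one part from either partition to the other. The move is reversible, and this gives the bilinear identity. The same computation gives the Pfaffian formula for $Q_\lambda$, from which we deduce the vacuum expectation formula and the square identity.

## 1. The theorem

Let $t=(t_1,t_3,\dots)$ with $\deg t_k=k$, and let $t',s,s'$ be further such sets of variables. Put

$$E_t(z)=\exp\sum_{k\text{ odd}}t_kz^k=\sum_{n\ge0}q_n(t)z^n,\qquad [x]=\left(2x,\tfrac23x^3,\tfrac25x^5,\dots\right).$$

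Then

$$E_t(-z)=\frac1{E_t(z)},\qquad E_{t\mp[1/z]}(u)=E_t(u)\,\frac{z\mp u}{z\pm u}\quad(|u|<|z|).\tag{1}$$

The Schur $Q$-functions are defined [M, III.8] by the expansion, in $|u_1|>\dots>|u_N|$, of

$$F(u_1,\dots,u_N;t)=\prod_iE_t(u_i)\prod_{i<j}\frac{u_i-u_j}{u_i+u_j}=\sum_{\alpha\in\mathbb Z^N}Q_\alpha(t)\,u^\alpha.\tag{2}$$

Each $Q_\alpha$ is a homogeneous polynomial of degree $\sum\alpha_i$. Setting the last variable to zero gives $Q_{(\alpha,0)}=Q_\alpha$. Our $Q_\lambda(t)$ is written $Q_\lambda(\mathbf t/2)$ in [O], and our $s$ is written $\mathbf t^*$.

We identify a strict partition with its set of positive parts. For arbitrary complex numbers $w_1,w_2,\dots$ consider the formal series

$$\tau(t,s)=\sum_{\lambda\text{ strict}}w_\lambda\,Q_\lambda(t)Q_\lambda(s),\qquad w_\lambda=\prod_{n\in\lambda}w_n.$$

Let $r:\mathbb Z\to\mathbb C$ satisfy $r(n)=r(1-n)$, with zeros allowed. Put $\rho_0=1$, $\rho_n=r(1)\cdots r(n)$ and $r_\lambda=\prod_{n\in\lambda}\rho_n$. Orlov's hypergeometric series $\tau_r$ is the case $w_n=\rho_n/2$, that is, $w_\lambda=2^{-\ell(\lambda)}r_\lambda$.

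**Hirota's operator** is

$$(\Omega f)(t,t')=[z^0]\;E_t(z)E_{t'}(-z)\,f\big(t-[1/z],\,t'+[1/z]\big),$$

where $[z^0]$ takes the constant term. It acts on polynomials and preserves degree, so it also acts on formal series. When $t'=t$ the exponentials cancel, and therefore

$$(\Omega f)(t,t)=f(t,t)\quad\text{for every }f.\tag{3}$$

The BKP hierarchy [DJKM] for a series $g(t)$ is the bilinear identity $\Omega\big(g(t)g(t')\big)=g(t)g(t')$.

**Fermions** are needed only for part (B) below. They satisfy

$$\phi_m\phi_n+\phi_n\phi_m=(-1)^m\delta_{m,-n},\qquad \phi_{-n}|0\rangle=0,\quad \langle0|\phi_n=0\quad(n>0),$$

with $\langle0|0\rangle=1$ and $\langle0|\phi_0|0\rangle=0$. For odd $k>0$ put

$$H_k=\tfrac12\sum_n(-1)^{n+1}\phi_n\phi_{-n-k},\qquad B_k=\tfrac12\sum_n(-1)^n\,r(n)\cdots r(n-k+1)\,\phi_n\phi_{k-n}.$$

Let $H(t)=\sum t_kH_k$ and $B(s)=\sum s_kB_k$.

**Theorem.**

**(A)** *For all weights $w_n$, the series $\tau$ satisfies the two-component BKP identity*

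$$\Omega_{t,t'}\big(\tau(t,s)\tau(t',s')\big)=\Omega_{s,s'}\big(\tau(t,s)\tau(t',s')\big).\tag{4}$$

*In particular, it is a BKP tau function of $t$ for every $s$.*

**(B)** *We have $\langle0|e^{H(t)}e^{-B(s)}|0\rangle=\tau_r(t,s)$.*

**(C)** *Let $S_\kappa(t)$ be the ordinary Schur function at times $(t_1,0,t_3,0,\dots)$. Then, summing over all partitions,*

$$\tau_r(t,s)^2=\sum_\kappa\Big(\prod_{(i,j)\in\kappa}r(j-i)\Big)S_\kappa(t)S_\kappa(s).$$

The main result of [O] is (B), which is Proposition 1 there, together with the conclusion that $\tau_r$ is a BKP tau function. Part (C) is Proposition 2 there.

## 2. Earlier proofs, and what is new

The statements are known, including the two-component form (see [AS]). I know of two routes to the BKP property.

1. **The operator route.** One proves (B) using You's formula for $Q_\lambda$ as a fermionic matrix element [Y]. One then applies the theorem of Date, Jimbo, Kashiwara and Miwa that expectations of group elements are tau functions [DJKM]. That theorem rests on the boson–fermion correspondence and on the invariance of $\sum(-1)^n\phi_n\otimes\phi_{-n}$. The most economical version uses a diagonal group element [O, NO, AS]. Working with vertex operators on symmetric functions, as in [R], still requires the Clifford relations and the invariance argument.

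2. **The Pfaffian criterion.** A series with constant term 1 solves BKP exactly when its $Q$-coefficients are the principal Pfaffians of a skew matrix. This goes back to [DJKM], and Shigyo [Sh] proves it through the addition formulae of the hierarchy. See [ABDKS, §2.2] for a recent use. The deduction for $\tau_r$ is then immediate, but the work lies in the criterion.

**The new proof of (A) is §§3–4.** It uses definition (2), the residue theorem and an involution. It needs no Clifford relations, boson–fermion correspondence, Pfaffians or Plücker relations. It also needs no Cauchy identity, and no orthogonality, antisymmetry or linear independence of the $Q_\lambda$.

Two observations make this possible. Relabelling two variables does the work of the anticommutation relations. Also, the stronger identity (4) is easier to prove than BKP itself, because it only asks that a matrix be symmetric.

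The closest precedent is Carrell's treatment of diagonal Schur series for the 2-Toda hierarchy [C]. He checks a two-sided bilinear identity coefficientwise, using the previously computed action of Bernstein operators, and remarks that a type B analogue is likely. Evaluating Hirota's integral by residues is classical for solitons and addition formulae.

For (B), I follow the standard Wick argument and claim no novelty beyond obtaining its Pfaffian input from the same residue computation.

Part (C) is usually proved by splitting a charged fermion into two neutral ones [DJKM, AS, HO]. Here it follows from Cramer's rule. The ingredients are the Pfaffian summation of [IW], reproved below, and the relation between hook Schur functions and two-row $Q$-functions [M, III.8, Ex. 10]. Related uses of these ideas appear in [TW, WY].

## 3. The residue lemma

For $I\subseteq\{1,\dots,N\}$ with complement $J$, put

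$$\Phi_I=F(u_I;t)\,F(u_J;t'),$$

where each list of variables is in increasing order of index. Write $I\triangle k$ for the symmetric difference of $I$ and $\{k\}$. Thus $\Phi_{I\triangle k}$ is obtained by moving $u_k$ to the other factor. Let $\Omega$ act on each coefficient of the expansion in $u$.

**Lemma.**

$$\Omega\Phi_I=(-1)^N\Phi_I+2\sum_{k=1}^N(-1)^{k-1}\Phi_{I\triangle k}.\tag{5}$$

*Proof.* Each coefficient of (5) is a polynomial identity in $t,t'$. We may therefore take $t,t'$ numerical with finitely many nonzero entries, so that $E_t$ and $E_{t'}$ are entire. By (1),

$$\Omega\Phi_I=\Phi_I\cdot\frac1{2\pi\mathrm i}\oint E_t(z)E_{t'}(-z)\prod_{i\in I}\frac{z-u_i}{z+u_i}\prod_{j\in J}\frac{z+u_j}{z-u_j}\,\frac{dz}z.$$

The contour is a circle with $|z|>|u_1|>\dots>|u_N|>0$. All expansions converge locally uniformly in this region.

The residue at $z=0$ is $(-1)^N$. For $k\in J$, the residue at $z=u_k$ is

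$$2\,\frac{E_t(u_k)}{E_{t'}(u_k)}\prod_{i\in I}\frac{u_k-u_i}{u_k+u_i}\prod_{j\in J\setminus\{k\}}\frac{u_k+u_j}{u_k-u_j}.$$

By (2), this equals $2\Phi_{I\triangle k}/\Phi_I$ up to one minus sign for each index smaller than $k$, whether that index lies in $I$ or in $J$. So it contributes $2(-1)^{k-1}\Phi_{I\triangle k}$.

For $k\in I$, the residue at $z=-u_k$ is the same expression with $(I,t)$ and $(J,t')$ interchanged. There are no other poles. ∎

## 4. Proof of (A)

For strict partitions $\lambda,\mu$ put $P_{\lambda,\mu}(t,t')=Q_\lambda(t)Q_\mu(t')$. Let $d_1>\dots>d_m$ be the parts that lie in exactly one of $\lambda,\mu$. We claim that

$$\Omega P_{\lambda,\mu}=(-1)^mP_{\lambda,\mu}+2\sum_{k=1}^m(-1)^{k-1}P_{\lambda\triangle d_k,\;\mu\triangle d_k}.\tag{6}$$

Merge the parts of $\lambda$ and $\mu$ into $\nu_1\ge\dots\ge\nu_N$. Choose $I$ with $\nu_I=\lambda$ and $\nu_J=\mu$, and take the coefficient of $u^\nu$ in (5).

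Suppose that $\nu_k=\nu_{k+1}$ is a common part, so exactly one of $k,k+1$ lies in $I$. Terms $k$ and $k+1$ of the sum together contribute $\pm2(X-Y)$, where

$$X=[u^\nu]\,\Phi_{I\cup\{k,k+1\}},\qquad Y=[u^\nu]\,\Phi_{I\setminus\{k,k+1\}}.$$

We could equally have chosen $I\triangle\{k,k+1\}$ in place of $I$. That choice reverses the sign of this contribution. It changes no other term on either side, because $\nu_k=\nu_{k+1}$. Hence the contribution is zero.

Common parts occupy adjacent pairs of positions, so deleting them changes neither the parity of $N$ nor that of any remaining position. This proves (6).

Now write

$$\tau(t,s)\tau(t',s')=\sum_{\lambda,\mu}w_\lambda w_\mu\,P_{\lambda,\mu}(t,t')\,P_{\lambda,\mu}(s,s')$$

and apply (6) in either pair of variables. The terms coming from $(-1)^mP_{\lambda,\mu}$ are the same in both cases. The other terms are matched by the involution

$$(\lambda,\mu,k)\longmapsto(\lambda\triangle d_k,\ \mu\triangle d_k,\ k).$$

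It moves one part from one partition to the other, so it preserves the weight $w_\lambda w_\mu$, the list $d_1,\dots,d_m$ and the sign $(-1)^{k-1}$. Each degree contains finitely many terms, so (4) follows.

Finally, put $s'=s$ in (4). By (3), the right side becomes $\tau(t,s)\tau(t',s)$. This is the BKP identity. ∎

## 5. Proof of (B)

In (5), take $N$ even, $I=\{1\}$ and $t'=t$. By (3), the sum over $k$ vanishes. Suppressing $t$, this says

$$F(u_1,\dots,u_N)=\sum_{k=2}^N(-1)^kF(u_1,u_k)\,F(u_2,\dots,\widehat{u_k},\dots,u_N).\tag{7}$$

This is the first-row expansion of a Pfaffian. Taking coefficients gives Schur's formula

$$Q_\alpha=\operatorname{Pf}\big(Q_{(\alpha_i,\alpha_j)}\big)_{i<j}\qquad(N\text{ even}).\tag{8}$$

**The left factor.** Write $\langle X\rangle=\langle0|X|0\rangle$ and $\phi(u)=\sum\phi_nu^n$. For a product $X$ of an odd number of fermions,

$$\langle\phi_nX\rangle=c_n\langle\phi_nX+X\phi_n\rangle,$$

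where $c_n=1,\frac12,0$ for $n<0$, $n=0$, $n>0$ respectively. For $n\neq0$ this is the vacuum condition. For $n=0$, write $X$ as a combination of monomials with decreasing indices, and note that only the monomial $\phi_0$ contributes to either side.

In particular, $2\langle\phi(u)\phi(v)\rangle=(u-v)/(u+v)$. Expanding the anticommutator then shows that $2^{N/2}\langle\phi(u_1)\cdots\phi(u_N)\rangle$ satisfies recursion (7). It therefore equals $F(u_1,\dots,u_N;0)$.

The anticommutation relations give $[H_k,\phi_n]=\phi_{n-k}$ and $H_k|0\rangle=0$. Thus $e^{H(t)}\phi(u)=E_t(u)\phi(u)e^{H(t)}$, and for even $N$,

$$\langle0|e^{H(t)}\phi_{\alpha_1}\cdots\phi_{\alpha_N}|0\rangle=2^{-N/2}Q_\alpha(t).\tag{9}$$

**The right factor.** Only finitely many terms of $H_k$ or $B_k$ act nontrivially on a given Fock vector. Each coefficient in (B) is therefore a polynomial in finitely many of $r(1),r(2),\dots$, and we may assume that $r$ has no zeros.

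Put $\rho_{-n}=1/\rho_n$. Since $r(n)=r(1-n)$, we have $\rho_n/\rho_{n-1}=r(n)$ for all $n\in\mathbb Z$. The map

$$\phi_n\longmapsto\psi_n=(-1)^n\rho_{-n}\,\phi_{-n}$$

respects the anticommutation relations. Extend it by reversing products. It then preserves vacuum expectations, because it fixes $\phi_0$ and interchanges the two vacuum conditions. It sends $H_k$ to

$$\tfrac12\sum_n(-1)^{n+k+1}\frac{\rho_{n+k}}{\rho_n}\,\phi_{n+k}\phi_{-n}=-B_k.$$

So (9) gives

$$\langle0|\psi_{\alpha_N}\cdots\psi_{\alpha_1}e^{-B(s)}|0\rangle=2^{-N/2}Q_\alpha(s).\tag{10}$$

**The sum.** Pad each strict partition $\lambda$ with a zero, if necessary, to even length $N$. The vectors $|\lambda\rangle=\phi_{\lambda_1}\cdots\phi_{\lambda_N}|0\rangle$ span the even Fock space. The anticommutation relations, including $\phi_0^2=\frac12$, give

$$\langle0|\psi_{\lambda_N}\cdots\psi_{\lambda_1}|\mu\rangle=\delta_{\lambda\mu}\,2^{\ell(\lambda)-N}/r_\lambda.$$

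Hence (10) says that

$$e^{-B(s)}|0\rangle=\sum_\lambda2^{N/2-\ell(\lambda)}\,r_\lambda\,Q_\lambda(s)\,|\lambda\rangle.$$

Applying $\langle0|e^{H(t)}$ and using (9) proves (B). ∎

## 6. Proof of (C)

We use two textbook facts about ordinary Schur functions [M, I.3, Ex. 9]. In Frobenius notation they are

$$S_{(a|b)}=\sum_{j=0}^b(-1)^jh_{a+1+j}\,e_{b-j},\qquad S_{(a_1,\dots,a_d|b_1,\dots,b_d)}=\det\big(S_{(a_i|b_j)}\big).$$

The second is Giambelli's formula. When the even times vanish, $h_n=e_n=q_n$ by (1). Definition (2) gives $Q_{(a,b)}=q_aq_b+2\sum_{j=1}^b(-1)^jq_{a+j}q_{b-j}$, so

$$S_{(a|b-1)}=\tfrac12\big(q_aq_b-Q_{(a,b)}\big)\qquad(a\ge0,\ b\ge1).\tag{11}$$

Also $Q_{(a,b)}=-Q_{(b,a)}$ for $a,b\ge0$ not both zero. Indeed, these are the coefficients of the antisymmetric power series $\frac{u-v}{u+v}\big(E_t(u)E_t(v)-1\big)$.

The product of $r(j-i)$ over the diagonal hook $(a|b-1)$ is $\rho_a\rho_b$. The terms of (C) of degree at most $M$ in $t$ thus involve only $\rho_1,\dots,\rho_M$. We may therefore assume $\rho_n=0$ for $n>M$.

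For $1\le a,b\le M$ put

$$x_a=\frac{q_a(t)}{\sqrt2},\quad A_{ab}=\frac{Q_{(a,b)}(t)}2,\qquad y_a=\frac{\rho_aq_a(s)}{\sqrt2},\quad C_{ab}=\frac{\rho_a\rho_bQ_{(a,b)}(s)}2.$$

Form the skew matrices, indexed by $0,\dots,M$,

$$\mathcal A=\begin{pmatrix}0&-x^T\\x&A\end{pmatrix},\qquad\mathcal C=\begin{pmatrix}0&-y^T\\y&C\end{pmatrix},$$

and let $Z=1-\mathcal A\mathcal C$.

**The left side of (C).** By (8), $\tau_r=\sum_I\operatorname{Pf}\mathcal A_I\operatorname{Pf}\mathcal C_I$, where $I$ runs over subsets of $\{0,\dots,M\}$ of even size. With anticommuting variables $\xi_i,\eta_i$, this is the coefficient of $\prod_i\xi_i\eta_i$ in

$$\exp\Big(\sum_i\xi_i\eta_i+\sum_{i<j}\mathcal A_{ij}\xi_i\xi_j+\sum_{i<j}\mathcal C_{ij}\eta_j\eta_i\Big).$$

Up to sign, that coefficient is the Pfaffian of the two-form in the exponent. Hence

$$\tau_r^2=\det\begin{pmatrix}\mathcal A&1\\-1&-\mathcal C\end{pmatrix}=\det Z.$$

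**The right side of (C).** By (11), the $(M+1)\times M$ matrices with entries $S_{(a|b-1)}(t)$ and $\rho_a\rho_bS_{(a|b-1)}(s)$ are

$$U=\begin{pmatrix}\sqrt2\,x^T\\xx^T-A\end{pmatrix},\qquad V=\begin{pmatrix}\sqrt2\,y^T\\yy^T-C\end{pmatrix}.$$

By Giambelli's formula, the right side is the sum of the products of corresponding minors of $U$ and $V$. By Cauchy–Binet it equals $\det(1+U^TV)$.

**Comparison.** Multiplying out gives

$$1+U^TV=1+2xy^T+(xx^T+A)(yy^T-C)=\begin{pmatrix}-x&1\end{pmatrix}Z\begin{pmatrix}-y^T\\1\end{pmatrix}.$$

This is the lower right block of $\left(\begin{smallmatrix}1&0\\-x&1\end{smallmatrix}\right)Z\left(\begin{smallmatrix}1&-y^T\\0&1\end{smallmatrix}\right)$. The entries of $\mathcal A$ and $\mathcal C$ have no constant term, so $Z^{-1}=\sum_k(\mathcal{AC})^k$ exists as a formal series. Cramer's rule gives

$$\frac{\det(1+U^TV)}{\det Z}=\begin{pmatrix}1&y^T\end{pmatrix}Z^{-1}\begin{pmatrix}1\\x\end{pmatrix}=\Big((1-\mathcal C)Z^{-1}(1+\mathcal A)\Big)_{00}.$$

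The last matrix equals

$$1+\sum_{k\ge1}\big((\mathcal{AC})^k-(\mathcal{CA})^k\big)+\sum_{k\ge0}\big((\mathcal{AC})^k\mathcal A-\mathcal C(\mathcal{AC})^k\big).$$

Every summand after the first is skew-symmetric, so the $(0,0)$ entry is $1$. ∎

## 7. A by-product: the Pfaffian representations

The theorem is now proved. The same residues also give the Pfaffian formulas of [O, Propositions 6 and 7], with the factors of 2 adjusted. The linear equations and integral representations of [O] are separate results and are not treated here.

For a list of variables $x=(x_1,\dots,x_N)$, put $[x]=\sum_i[x_i]$ and $\Delta(x)=F(x;0)$. For a polynomial $f$, substituting $z=-1/\zeta$ in the definition of $\Omega$ gives

$$(\Omega f)([x_I],[x_J])=\frac1{2\pi\mathrm i}\oint f\big([x_I]+[\zeta],[x_J]-[\zeta]\big)\prod_{i\in I}\frac{\zeta-x_i}{\zeta+x_i}\prod_{j\in J}\frac{\zeta+x_j}{\zeta-x_j}\,\frac{d\zeta}\zeta$$

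over a large circle. Put $\Psi_I=\Delta(x_I)\Delta(x_J)f([x_I],[x_J])$. Taking residues as in §3 gives

$$\Delta(x_I)\Delta(x_J)\,(\Omega f)([x_I],[x_J])=(-1)^N\Psi_I+2\sum_{k=1}^N(-1)^{k-1}\Psi_{I\triangle k}.\tag{12}$$

This extends to formal series degree by degree.

Take $f=\tau(t,s)\tau(t',s)$, $I=\{1\}$ and $N$ even. Since $\Omega f=f$ and $\tau(0,s)=1$, the function $\Delta(x)\tau([x],s)$ satisfies recursion (7). Therefore

$$\Delta(x)\,\tau([x],s)=\operatorname{Pf}\left(\frac{x_i-x_j}{x_i+x_j}\,\tau([x_i]+[x_j],s)\right).$$

Setting $x_N=0$ gives the case of an odd number of variables.

Next put $T(x|y)=\Delta(x)\Delta(y)\tau([x],[y])$ for lists of lengths $m\ge1$ and $n$, with $m+n$ even. Apply (12) to both sides of (4), taking the subset $\{1\}$ for $x$ and the empty subset for $y$. The residues at zero cancel, leaving

$$T(x|y)=\sum_{k=2}^m(-1)^k\,T(x_1,x_k|\,)\,T(x\setminus\{x_1,x_k\}\,|\,y)+\sum_{k=1}^n(-1)^{k-1}\,T(x_1|y_k)\,T(x\setminus x_1\,|\,y\setminus y_k).$$

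This is a first-row expansion for the ordering $x_1,\dots,x_m,y_n,\dots,y_1$. We induct on $m$, the case $m=0$ being (7) at $t=0$. It follows that $T(x|y)$ is the Pfaffian whose entries above the diagonal are

$$\frac{x_i-x_j}{x_i+x_j}\ \ (i<j),\qquad \tau([x_i],[y_j]),\qquad \frac{y_i-y_j}{y_i+y_j}\ \ (i<j).$$
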